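\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\ol{\overline}\def\de{\delta}\def\ep{\epsilon}\def\m{\mathfrak{m}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Quenched asymptotics and path behavior for Brownian motion among mobile long-range Poisson traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quenched partition function
\[Z_t=\E_0\exp\Big\{-\theta\int_0^t\ol V(s,B_s)ds\Big\},\]
where $\ol V$ is the renormalized potential of a Poisson system of Brownian traps whose shape function equals $|x|^{-d/2}a(\log|x|)$ for large $x$, with $a$ non-increasing. The potential exists when $a\in L^2$. We prove that a finite quenched Lyapunov exponent exists if and only if $a\in L^1$. This covers $|x|^{-p}$ in the whole range $d/2<p<d$. When $a\notin L^1$, we find the exact growth of $\log Z_t$. It is given by a variational problem of random energy type, in which the motion of the traps forbids blocks of logarithmic scales with ratio larger than two. The same problem gives the exact blow-up of the Lyapunov exponent as $p\downarrow d/2$. For $a(u)=(1+u)^{-\beta}$, $1/2<\beta<1$, we solve it and describe the polymer path. Over a time lag $t^u$ the path typically moves a distance $t^{\xi(u)+o(1)}$, where $\xi(u)$ is the largest power of $1/2$ below $u$. Thus this polymer has no wandering exponent.
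\end{abstract}

\section{Introduction}

Brownian motion among immobile Poisson traps is well understood in both the annealed and the quenched setting; see \cite{Sz}. If the traps act through the shape function $K(x)=|x|^{-p}$ with $d/2<p<d$, their total potential is infinite and has to be compensated by its mean, as was done by Chen and Kulik \cite{CK}. For this static renormalized potential, Chen \cite{Ch} proved that almost surely
\begin{equation}\label{static}
\log\E_0\exp\Big\{-\theta\int_0^t\ol V(B_s)ds\Big\}\sim C(d,p)\,\theta\, t(\log t)^{(d-p)/d}.
\end{equation}

Chen and Xiong \cite{CX} set the traps in motion. The traps start from a Poisson field with Lebesgue intensity and perform independent Brownian motions of variance $\sigma^2>0$. With $\omega_t$ their counting measure at time $t$, the potential is
\[\ol V(t,x)=\int_{\R^d}K(y-x)\big[\omega_t(dy)-dy\big].\]
Let $B$ be an independent standard Brownian motion. We write $\P,\E$ for the law of the medium and $\P_x,\E_x$ for the law of $B$ started at $x$. For $\theta>0$, the quenched directed polymer is
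\begin{equation}\label{gibbs}
\frac{d\mu_t}{d\P_0}=\frac1{Z_t}\exp\Big\{-\theta\int_0^t\ol V(s,B_s)ds\Big\}.
\end{equation}
By time reversal, $Z_t$ has the law of the solution $u(t,x)$ of the parabolic Anderson model $\partial_tu=\frac12\Delta u-\theta\ol Vu$, $u(0,\cdot)=1$.

The results of \cite{CX} concern the annealed moment. For $K(x)=|x|^{-p}$ there are five regimes, in which $\log\E Z_t$ has the orders
\begin{equation}\label{annealed}
t^{d/p},\qquad t^{3/2},\qquad t^{(4+d-2p)/2},\qquad t\log t,\qquad t .
\end{equation}
The superlinear rates come from very rare media, and say little about $Z_t$ or $\mu_t$. This paper is about the quenched problem: how fast does $Z_t$ grow in a typical medium, and how does the path achieve this growth?

The quenched literature on mobile media deals mainly with lattice models with local interaction. Kesten and Sidoravicius \cite{KS} proved that $\log Z_t$ is of order $t$ for moving catalysts. Drewitz, G\"artner, Ram\'irez and Sun \cite{DGRS} established the quenched Lyapunov exponent for moving traps, and noted that a geometric description of the polymer measure was lacking. General dynamic media are treated in \cite{GHM,EHM}, where space-time mixing conditions are given that suffice for a finite exponent. The results on the path in \cite{ADS,Oz} concern the annealed measure. Gaussian media with long-range correlations in space only, or in time only, are studied in \cite{La} and \cite{KMV}. Superlinear growth of last passage times in hierarchical media is studied in \cite{GGN}.

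In the model \eqref{gibbs} the correlations are long in space and in time, and the two are linked: the part of the potential produced at distance $r$ persists for a time $r^2$. This link decides the answer to both questions.

\section{Main theorems}\label{main}

We call $K$ \emph{admissible} if
\begin{equation}\label{K}
K(x)=|x|^{-p}\quad(|x|\le1),\qquad K(x)=|x|^{-d/2}a(\log|x|)\quad(|x|\ge1),
\end{equation}
where $0\le p\le p_0<d$, and $a\in C^2[0,\infty)$ is positive and non-increasing, with
\[a(0)=1,\qquad |a'|+|a''|\le Da,\qquad \int_0^\infty a^2(u)du<\infty .\]
The last condition is the one under which $\ol V$ exists \cite{CK}. The shape function of \cite{CX} corresponds to $a(u)=e^{-(p-d/2)u}$.

Let $\omega_d$ be the volume of the unit ball and $c_d=d\sqrt{2\omega_d}$. For an interval $I=(i,j]$ write
\[v(I)=v(i,j)=d\omega_d\int_Ia^2(u)du,\qquad M(I)=M(i,j)=\sqrt{2d\,|I|\,v(I)} .\]
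Here $v(I)$ is the variance of the potential produced at distances between $e^i$ and $e^j$, and $M(I)$ is, to first order, the maximum of $e^{d|I|}$ independent Gaussian variables with this variance. Define
\begin{equation}\label{G}
G(l',l)=\sup\sum_kM(i_k,j_k),\qquad G(l)=G(0,l),
\end{equation}
where the supremum is over finite families of disjoint intervals $(i_k,j_k]\subset(l',l]$ such that
\[j_k\le2i_k .\]
By Lemma \ref{A1},
\begin{equation}\label{Gint}
c_d\int_0^la(u)du\le G(l)\le2c_d\int_0^la(u)du .
\end{equation}

\begin{theorem}\label{T1}
For every $\ep>0$ there is $C=C(\ep,d,\sigma,\theta,D,p_0)$ such that, for every admissible $K$ and every $t\ge C$,
\[\Big|\frac1t\,\E\log Z_t-\theta G(\log t)\Big|\le\ep\,G(\log t)+C .\]
\end{theorem}

\begin{theorem}\label{T2}
Let $K$ be admissible.

(1) If $\int_0^\infty a(u)du<\infty$, there is a constant $0<\lambda<\infty$ such that
\[\lim_{t\to\infty}\frac1t\log Z_t=\lambda\qquad\text{a.s. and in }L^1(\P).\]

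(2) If $\int_0^\infty a(u)du=\infty$, then
\[\lim_{t\to\infty}\frac{\log Z_t}{t\,G(\log t)}=\theta\qquad\text{in }L^1(\P).\]
\end{theorem}

\begin{corollary}\label{C}
(1) For $K(x)=|x|^{-p}$, $d/2<p<d$, the almost sure exponent $\lambda(p)\in(0,\infty)$ exists, and
\[\lim_{p\downarrow d/2}\Big(p-\frac d2\Big)\lambda(p)=\theta c_d\sup\sum_k\Big((j_k-i_k)\int_{i_k}^{j_k}e^{-2u}du\Big)^{1/2},\]
the supremum being over disjoint intervals $(i_k,j_k]$ with $j_k\le2i_k$.

(2) For $a(u)=(1+u)^{-\beta}$, the following holds in $L^1(\P)$:
\[\log Z_t\sim\begin{cases}
\dfrac{\theta c_d}{1-2^{\beta-1}}\Big(\dfrac{2^{2\beta-1}-1}{4\beta-2}\Big)^{1/2}\,t(\log t)^{1-\beta}&\text{if }1/2<\beta<1,\medskip\\
\dfrac{\theta d\sqrt{\omega_d}}{\log2}\;t\log\log t&\text{if }\beta=1,\medskip\\
\lambda t&\text{if }\beta>1 .\end{cases}\]
\end{corollary}

Comparing with \eqref{static} and \eqref{annealed}, we see that the motion of the traps removes the logarithmic factor of the static model, and that the five annealed regimes merge into one. The quenched transition takes place at the edge $p=d/2$, between the conditions $a\in L^1$ and $a\in L^2$. The constants in the superlinear regimes do not depend on $\sigma$.

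We now turn to the path.

\begin{theorem}\label{T3}
Let $a(u)=(1+u)^{-\beta}$ with $1/2<\beta<1$. Let $k\ge0$ be an integer and $2^{-k-1}<u<2^{-k}$. For every $\zeta>0$, in $\P$-probability as $t\to\infty$,
\[\frac1t\int_0^{t-t^u}\mu_t\Big\{\Big|\frac{\log|B_{s+t^u}-B_s|}{\log t}-2^{-k-1}\Big|>\zeta\Big\}ds\to0,\qquad
\frac1t\int_0^t\mu_t\Big\{\Big|\frac{\log|B_s|}{\log t}-1\Big|>\zeta\Big\}ds\to0 .\]
\end{theorem}

So the polymer lives in nested wells of radii $t^{1/2},t^{1/4},t^{1/8},\dots$, and does not use wells of intermediate sizes. With $\tau=t^u$, the typical value of $\log|B_{s+\tau}-B_s|/\log\tau$ runs repeatedly through the whole interval $(1/2,1)$ as $u$ varies. There is no wandering exponent, although nothing in the shape function singles out a discrete set of scales.

Three limitations should be stated. We treat traps only, and not catalysts. The constant $\lambda$ is not identified for a fixed $K$. Finally, we do not know whether a version of Theorem \ref{T3} holds for $|x|^{-p}$ with fixed $p>d/2$.

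Our approach rests on the following picture. A well of radius $e^i$ lives for a time $e^{2i}$. In this time the particle can search for the next well only up to a distance of about $e^{2i}$. Hence the scales in $(i,j]$ can be optimized together only if $j\le2i$. Without this constraint, \eqref{G} would be the ground state of a continuous random energy model \cite{DG,BK}; see \cite{FB,AO} for static random fields of this kind. The opposite case of infinitesimal blocks gives the left side of \eqref{Gint}, which is the algorithmic threshold of \cite{AM}. Trapping in the minima of a diffusively evolving potential was found for a passive particle in \cite{HS}.

The main step is Lemma \ref{chain}. It shows, by a first moment estimate for many points at once, that no path can escape the constraint during a positive fraction of the time. Lemma \ref{block} uses the multi-scale second moment method of \cite{Ki}. The passage from polynomial to arbitrary time horizons by concentration is in the spirit of \cite{Al}.

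Section \ref{moments} collects estimates on the potential. The two bounds in Theorem \ref{T1} are proved in Sections \ref{lower} and \ref{upper}. Theorem \ref{T2} and Corollary \ref{C} are proved in Section \ref{limits}, and Theorem \ref{T3} in Section \ref{path}. The appendix treats the variational problem.

\section{Moments of the potential at different scales}\label{moments}

The trajectories of the traps form a Poisson process $\eta$ on $C([0,\infty),\R^d)$ with intensity $\m=\int\P_0(y+\sigma B\in\cdot)dy$. For a kernel $f\in L^1+L^2$ and a path $b$, write
\[W_f(s,x)=-\int f(X_s-x)[\eta-\m](dX),\qquad H_f(b;J)=\int_JW_f(s,b_s)ds,\]
and $Z_t(f)=\E_0e^{\theta H_f(B;[0,t])}$. Thus $W_K=-\ol V$. We omit $J$ when it is the whole time interval. If $f\ge0$, then $W_f\le\|f\|_1$. For $h\ge0$,
\begin{equation}\label{laplace}
\E\exp\Big\{-\int h\,d(\eta-\m)\Big\}=\exp\Big\{\int(e^{-h}-1+h)d\m\Big\}\le\exp\Big\{\frac12\int h^2d\m\Big\}.
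\end{equation}
We also use Bernstein's inequality for Poisson integrals, and Rosenthal's inequality $\|\int h\,d(\eta-\m)\|_q\le C_q(\|h\|_2+\|h\|_q)$ for $q\ge2$. Except in Sections \ref{limits} and \ref{path}, all constants are uniform over admissible $K$.

Call a radial kernel $f\ge0$ \emph{regular} if
\[\int_{|x|\le2}f\le C,\qquad |f(x)-K(x)|+|\nabla f(x)|\le CK(x)/|x|\quad(|x|\ge2).\]
Both $K$ and its convolution with the standard Gaussian density are regular. Fix a smooth non-increasing $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[e,\infty)$. Put $\chi_j(x)=\chi(e^{-j}|x|)$, $\chi_\infty=1$, and
\[f_{i,j}=f(\chi_j-\chi_i)\quad(1\le i\le j\le\infty),\qquad f_{0,j}=f\chi_j .\]
We call $i,j$ \emph{levels}, and write $W_{i,j}$ or $W_{(i,j]}$ for the field of $f_{i,j}$. Note that $\|f_{0,j}\|_1\le Ce^{dj/2}$. The estimates below are homogeneous. When only levels above $i$ are involved, we may therefore divide $f$ and $a$ by $a(i)$, which we express by saying ``normalize $a(i)=1$''. For $z=(s,x)$ and $z'=(s',x')$, let
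\[|z-z'|_*=\max\{|s-s'|^{1/2},|x-x'|\}.\]

\begin{lemma}\label{cov}
Let $f$ be regular, $I=(i,j]$ and $I'=(i',j']$, with $i,i'\ge1$. Then
\begin{align}
\Cov(W_I(z),W_{I'}(z))&=v(I\cap I')+O\big(a(i\wedge i')^2\big),\label{cov1}\\
\Cov(W_I(z),W_{I'}(z'))&\le Ca(i\wedge i')^2\qquad\text{if }|z-z'|_*\ge\tfrac12e^{j\wedge j'}.\label{cov2}
\end{align}
If $g=f_{i,j}$, or if $g=f_{0,j}$ with $f$ bounded, then for every path $b$,
\begin{equation}\label{cov3}
\Var\big(T^{-1}H_g(b;[0,T])\big)\le Cje^jT^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The covariance equals $\E\int f_{i,j}(y)f_{i',j'}(y+\xi)dy$, where $\xi$ is normal with mean $x-x'$ and variance $\sigma^2|s-s'|$. This gives \eqref{cov1}. For \eqref{cov2}, let $j\le j'$, $R=e^j$, and normalize $a(i\wedge i')=1$. The covariance is at most
\[C\,\E\int_{|y|\le eR}|y|^{-d/2}|y+\xi|^{-d/2}dy\le C\,\E\big(1+\log_+(R/|\xi|)\big).\]
This is bounded, because the density of $\xi$ is at most $CR^{-d}$ on $\{|y|\le R/4\}$. Finally, the covariance of $W_g$ at time lag $u$ is at most $\min\{\|g\|_2^2,C\|g\|_1^2u^{-d/2}\}\le Cje^ju^{-1/2}$, which gives \eqref{cov3}.
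\end{proof}

\begin{lemma}\label{sup}
Let $f$ be regular, $1\le i\le j\le\infty$, $q>d\vee2$ and $0<h\le R$. Then
\begin{align}
\Big\|\sup_{|x|\le R,\,|y-x|\le h}|W_{i,j}(s,x)-W_{i,j}(s,y)|\Big\|_q&\le C_q\,a(i)\,he^{-i}(R/h)^{d/q},\label{osc}\\
\|W_{i,j}(s,x)-W_{i,j}(0,x)\|_q&\le C_q\,a(i)\sqrt s\,e^{-i}.\label{time}
\end{align}
If $\kappa n\le i\le j\le\Lambda n$ and $n\ge n(\kappa,\Lambda)$, then
\begin{equation}\label{max}
\sup_{|x|\le e^{\Lambda n}}|W_{i,j}(s,x)|\le C_\Lambda\,a(i)\sqrt{n(j-i+1)}
\end{equation}
with probability at least $1-e^{-n}$, and also in $L^2(\P)$ norm. For a Lipschitz kernel $g$ and $R\ge1$,
\begin{equation}\label{crude}
\Big\|\sup_{|x|\le R}|W_g(s,x)|\Big\|_q\le C_qR^{d/q}\big(\|g\|_{W^{1,2}}+\|g\|_{W^{1,q}}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\nabla f_{i,j}\|_2+\|\nabla f_{i,j}\|_q\le C_qa(i)e^{-i}$. Rosenthal's inequality gives \eqref{time}, and bounds $\|\nabla W_{i,j}(s,x)\|_q$ by $C_qa(i)e^{-i}$. Cover the ball by $C(R/h)^d$ balls of radius $h$ and apply Morrey's inequality on their doubles. This proves \eqref{osc}, and \eqref{crude} is proved in the same way. For \eqref{max}, apply Bernstein's inequality on $\Z^d$, using $\|f_{i,j}\|_\infty\le Ca(i)e^{-di/2}$, and then \eqref{osc} with $h=\sqrt d$ and $q$ large.
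\end{proof}

\begin{lemma}\label{conc}
Let $g\ge0$ satisfy $\Var H_g(b)\le V$ for every path $b$. Let $\Phi$ be an integrable variable of the form $\sup_b\{H_g(b)+c(b)\}$, with $c$ deterministic and the supremum reducible to a countable set, or of the form $\log\int e^{H_g}d\Pi$, with $\Pi$ a finite measure on paths. Then
\[\P\{\Phi\ge\E\Phi+r\}\le e^{-r^2/(2V)}\qquad(r>0).\]
\end{lemma}

\begin{proof}
By Wu's inequality (\cite{Wu}; see \cite[Section 1.2]{BP}), this bound holds for any Poisson functional whose add-one cost satisfies $D_X\Phi\le0$ and $\int(D_X\Phi)^2\m(dX)\le V$. Adding a trap $X$ lowers $H_g(b)$ by $h(X,b)=\int g(X_s-b_s)ds$, and $\int h(X,b)^2\m(dX)=\Var H_g(b)$. For a finite maximum, $0\le-D_X\Phi\le h(X,b^*)$, where $b^*$ is a maximizer before $X$ is added. Countable suprema follow by monotone convergence. In the second case, Jensen's inequality bounds $-D_X\Phi$ by the Gibbs average of $h(X,\cdot)$.
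\end{proof}

The next lemma says that separated blocks have additive costs.

\begin{lemma}\label{joint}
Let $I_m=(i_m,j_m]$, $m\le N$, lie in an interval on which $\max\{a,\de\}\le a^+\le1$. Define $v^+,M^+$ from $a^+$ in place of $a$. Suppose that for $m\ne m'$, either $z_m=z_{m'}$ and $I_m\cap I_{m'}=\emptyset$, or $|z_m-z_{m'}|_*\ge\frac12e^{j_m\wedge j_{m'}}$. Then for real $e_m$,
\[\P\big\{W_{I_m}(z_m)\ge M^+(I_m)+e_m\text{ for all }m\big\}\le C_{N,\de}\exp\Big\{-\sum_m\big(d|I_m|+\gamma_me_m\big)\Big\},\]
where $\gamma_m=(2d|I_m|/v^+(I_m))^{1/2}\in[c,C/\de]$.
\end{lemma}

\begin{proof}
By Lemma \ref{cov}, the variance of $\sum\gamma_mW_{I_m}(z_m)$ is at most $2d\sum|I_m|+C_{N,\de}$. Also $\gamma_mM^+(I_m)=2d|I_m|$. Apply Chebyshev's inequality and \eqref{laplace}.
\end{proof}

\section{Lower bound}\label{lower}

We build the strategy of the particle one block at a time. The particle goes to the best well of the new block, and then repeats inside this well the strategy for the smaller scales. The point to check is that choosing the well does not spoil the smaller scales.

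In this section $f$ is the convolution of $K$ with the standard Gaussian density, and $\de>0$ is small. The constants $C$ do not depend on $\de$.

\begin{lemma}\label{block}
For $n\ge n_\de$ and $n\le i<j\le2n$,
\[\E\max\big\{W_{i,j}(0,x);\ x\in e^i\Z^d,\ |x|\le e^{j+\de n}\big\}\ge M(i,j)-C\sqrt\de\,na(n).\]
\end{lemma}

\begin{proof}
Normalize $a(n)=1$, drop the time argument, and write $v=v(i,j)$. The left side is non-negative, so we may assume $v\ge\de n$. Let $\gamma=(2d(j-i)/v)^{1/2}\le C\de^{-1/2}$, so that $\gamma v=M(i,j)$. Since $a$ is non-increasing,
\begin{equation}\label{concave}
\gamma^2v(r,j)/2\le d(j-r)\qquad(i\le r\le j).
\end{equation}
Divide $[i,j]$ by levels $r$ with mesh at most $\de^2n$. Let $\xi_x$ equal $e^{\gamma W_{i,j}(x)}$ if $|W_{r,j}(x)-\gamma v(r,j)|\le\de^2n$ for all these $r$, and $0$ otherwise.

Under the law tilted by $e^{\gamma W_{i,j}(x)}$, the traps at time $0$ are Poisson with intensity $e^{-\gamma f_{i,j}(y-x)}dy$. As $\|f_{i,j}\|_\infty\le Ce^{-dn/2}$, the variable $W_{r,j}(x)$ then has mean $\gamma v(r,j)+O_\de(1)$ and variance $O(n)$. By Chebyshev's inequality and the equality in \eqref{laplace}, $\E\xi_x\ge c_\de e^{\gamma^2v/2}$.

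For $x\neq y$ in $e^i\Z^d$, let $r$ be the largest of our levels with $e^r\le|x-y|$, and let $r=i$ if $x=y$. By \eqref{laplace}, \eqref{cov2} and \eqref{concave},
\[\E\xi_x\xi_y\le e^{\gamma^2v(r,j)+\gamma\de^2n}\,\E e^{\gamma W_{i,j}(x)+\gamma W_{i,r}(y)}\le C_\de\,e^{\gamma^2v+d(j-r)+\gamma\de^2n}.\]
In a cube of side $e^j$, at most $Ce^{d(r-i)+d\de^2n}$ points $y$ correspond to given $x$ and $r$. By the second moment inequality, the cube contains a point with $W_{i,j}(x)\ge M(i,j)-\de^2n$ with probability at least $c_\de e^{-(d+\gamma)\de^2n}$.

The ball of radius $e^{j+\de n}$ contains $ce^{d\de n}$ such cubes at mutual distance at least $6e^j$, and their fields are independent. So the probability that all of them fail is at most $\exp\{-e^{\de n/2}\}$. On that event we bound the maximum below by $W_{i,j}(0)$.
\end{proof}

Let $\mathcal B_T$ be the set of $1$-Lipschitz paths on $[0,T]$ with $b_0=b_T=0$, and
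\[L(n)=\sup_{1\le T\le e^n}\E\sup_{b\in\mathcal B_T}T^{-1}H_f(b;[0,T]).\]
This function is non-negative and non-decreasing.

\begin{proposition}\label{step}
For $n_\de\le n<n'\le2n$,
\[L(n')\ge L(n)+M(n,n')-C\sqrt\de\,na(n)-e^{-c_\de n}.\]
\end{proposition}

\begin{proof}
If $n'\le n+10\de n$, monotonicity suffices. Otherwise set
\[n_1=n+\de n,\quad n_2=n+2\de n,\quad i=n+3\de n,\quad j=n'-2\de n,\quad n_3=n'+\de n .\]
Call an error \emph{small} if its expectation is at most $e^{-c_\de n}$. Choose $T\le e^n$ that attains $L(n)$ up to a small error, and put
\[Y(s,x)=\sup_{b\in\mathcal B_T}\frac1T\int_0^TW_{0,n_1}(s+r,x+b_r)dr .\]
The field $W_{n_1,\infty}$ is centered, and by \eqref{osc} its oscillation over $\{|x|\le T\}$ is small. Hence $\E Y\ge L(n)$ up to a small error. By \eqref{crude}, $\|Y\|_q\le C_q\sqrt n\,e^{dn/q}$.

We claim that for each $s$,
\begin{equation}\label{nobias}
\max_x\Big|e^{-dn_2}\int_{x+[0,e^{n_2}]^d}Y(s,y)dy-\E Y\Big|\quad\text{is small},
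\end{equation}
where $x$ runs over the lattice points in Lemma \ref{block}. Let $Y'$ be defined like $Y$, after deleting the traps that move by more than $e^{n_1}$ during $[s,s+T]$. Then $\P\{Y'\ne Y\}\le\exp\{-e^{n/2}\}$ and $Y\le Y'\le Ce^{dn_1/2}$, so $\|Y'-Y\|_q\le e^{-n}$. The field $Y'(s,\cdot)$ has dependence range $10e^{n_1}$. By Rosenthal's inequality for independent sums, its average over a cube of side $e^{n_2}$ is within $C_qe^{-d\de n/2}\|Y'\|_q$ of its mean in $L^q$. There are at most $e^{Cn}$ cubes, so \eqref{nobias} follows by taking $q$ large.

Let $x^*$ be the maximizer in Lemma \ref{block}, and let $y\in x^*+[0,e^{n_2}]^d$. Consider the following path on $[0,e^{n'}]$. It goes to $y$ and waits there until time $t_1=Ce^{n'-\de n}$. It then runs through consecutive loops of duration $T$ based at $y$, each optimal for $Y$, until a time between $t_1$ and $2t_1$ is left. Finally it returns to $0$. We estimate its energy per unit time, averaged over $y$.
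\begin{itemize}
\item The field $W_{n_3,\infty}$ is centered and has small oscillation over $\{|x|\le e^{n'}\}$.
\item The time outside the loops is a fraction $O(e^{-\de n})$. By \eqref{crude}, $W_{0,n_3}$ gives a small error there.
\item During the loops, $W_{0,n_1}$ contributes $\E Y$ up to a small error, by \eqref{nobias}.
\item During the loops, $W_{i,j}(s,b_s)-W_{i,j}(0,x^*)$ is small. This follows from \eqref{osc}, and from \eqref{time} with a maximum over the lattice points, since $s\le e^{2n}$.
\item By \eqref{max}, the layers $W_{n_1,i}$ and $W_{j,n_3}$ cost at most $C\sqrt\de\,na(n)$.
\end{itemize}
Since $M(i,j)\ge M(n,n')-C\sqrt\de\,na(n)$, Lemma \ref{block} completes the proof.
\end{proof}

\noindent\textbf{Proof of the lower bound in Theorem \ref{T1}.}
Take a family that almost attains $G(n)$. Discard the intervals meeting $(0,n_\de]$, which contribute at most $G(2n_\de)$. Fill the gaps, and merge neighbors as long as the ratio stays at most $2$. By Lemma \ref{A1}, filling and merging do not decrease the sum. The new endpoints satisfy $n_{k+2}>2n_k$, so $\sum n_ka(n_k)\le4\int_0^na$. Summing Proposition \ref{step} gives
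\begin{equation}\label{Llower}
L(n)\ge(1-C\sqrt\de)G(n)-C_\de .
\end{equation}

Let $J$ be a Brownian motion on $[0,1]$, continued by $dJ=-\frac12J\,ds+dB$. Then $J_s$ is standard normal for $s\ge1$. If $b$ is $1$-Lipschitz and vanishes on $[0,1]$, the law of $b+J$ has relative entropy at most $Ct$ with respect to $\P_0$. By Jensen's inequality,
\[\log Z_t\ge\theta H_f(b;[1,t])-Ct+\Theta,\]
where $\Theta$ is centered and does not depend on $b$. Fill $[1,t]$ with optimal loops of a duration $T\le t^{1-\de}$ that almost attains $L((1-\de)\log t)$, and let $b=0$ on the remainder. Take expectations, and use \eqref{Llower} and $G((1-\de)n)\ge(1-\de)G(n)$. \qed

\section{Upper bound}\label{upper}

We first treat a group of levels $(l',l]$ with $l/l'$ bounded, over a time polynomial in $e^l$. Concentration then extends the bound to all longer times. Finally we add up the groups.

Let $f$ be regular, $Q=[-\frac12,\frac12]^d$, and
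\[S(b)=\sum_{0\le k<T}\big(\operatorname{diam}b([k,(k+1)\wedge T])\big)^2\]
for a path on $[0,T]$, with $k$ running over integers. Then $(\operatorname{diam}b([0,T]))^2\le\lceil T\rceil S(b)$. There is $c_0>0$ with $\E_0e^{c_0S(B)}\le e^{CT}$ for $T\ge1$. Hence, with $c=c_0/\theta$ and $T=t$,
\begin{equation}\label{Phi}
\log Z_t(f)\le\theta\Phi_t+Ct,\qquad\Phi_t=\sup_{b_0=0}\big\{H_{f_{1,\infty}}(b)-cS(b)\big\}.
\end{equation}

\subsection{The mobility constraint}

Fix $\kappa\in(0,1)$ and a small $\de$ with $1/\de$ an integer. Let $\kappa l\le l'<l$. Normalize $a(l')=1$, put $a^+=\max\{a,\de\}$, and let $\mathcal L=l'+\de^3l\,\Z_+$ and $\Lambda=3d+10$. Limits are taken as $l\to\infty$.

\begin{lemma}\label{chain}
Let $e^{(1-\de)l}\le T\le e^{(2d+9)l}$. There is a random $w\in[0,1]$ with $\E w\to0$ and the following property. For every path $b$ with $b_0\in Q$ and $S(b)\le Te^{\de^3l}$, and for every $s\in[0,T]$ outside a set of measure $wT$, there are levels $l'=i_0<\dots<i_k\le l$ in $\mathcal L$ such that
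\[i_r+\de l\le i_{r+1}\le2i_r+5\de l\quad(r<k),\qquad l<2i_k+5\de l,\]
\begin{equation}\label{blockup}
W_{i_r,i_{r+1}}(s,b_s)\le M^+(i_r,i_{r+1})+\de^2l+1\qquad(r<k),
\end{equation}
and $W_{i_k,l}(s,b_s)\le Cla(l/3)$. If $T=e^{(1-\de)l}$, then \eqref{blockup} also holds for the last block $(i_k,l]$.
\end{lemma}

\begin{proof}
The paths in question stay in the ball of radius $e^{\Lambda l}$. When dealing with blocks whose lower level is $i$, we round points to the lattice $e^{i-\de^3l}\Z^d$. By \eqref{osc}, this changes each $W_{i,j}(s,\cdot)$ in that ball by at most $1$, except at a fraction of times with expectation $o(1)$.

Fix $i\in\mathcal L$ with $2i+5\de l\le l$. Call a lattice point $z=(s,x)$ in the ball \emph{high} if
\[W_{i,j}(z)\ge M^+(i,j)+\de^2l\qquad\text{for all }j\in\mathcal L\cap[i+\de l,\,2i+5\de l].\]
We show that all paths spend a negligible fraction of time at high points. Since there are boundedly many $i$, the levels $i_r$ can then be chosen one after another.

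Cut $[0,T]$ into windows of length $\tau=\lceil e^{2i+3\de l}\rceil$. The incomplete last window is negligible. A window on which $b$ has diameter larger than $e^{2i+4\de l}$ contributes at least $c\tau e^{2\de l}$ to $S(b)$. Such windows therefore cover a fraction $O(e^{-\de l})$ of the time, and we discard them.

Fix a window, an integer $N$, and times $s_1,\dots,s_N$ in the window at mutual distances at least $e^{2(i+\de l)}$. We bound the probability that there are high points $z_m=(s_m,x_m)$, $m\le N$, with all $|x_m-x_{m'}|\le e^{2i+5\de l}$. For $m\ge2$, let $j_m$ be the largest level in $\mathcal L$ with
\[e^{j_m}\le\min_{m'<m}|z_m-z_{m'}|_* .\]
Then $i+\de l\le j_m\le2i+5\de l$. There are at most $e^{Cl}$ choices of $x_1$. Given $j_m$ and the earlier points, there are at most $CN\exp\{d(j_m-i)+2d\de^3l\}$ choices of $x_m$. Lemma \ref{joint} applies to the pairs $(z_m,(i,j_m])$, $m\ge2$. Thus the probability is at most
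\[C_{N,\de}\exp\big\{Cl-(N-1)(c\de^2-2d\de^3)l\big\}.\]
This is at most $e^{-l}$ when $\de$ is small, $N=N(\de)$ is large, and $l$ is large.

Let $\Delta\tau^N$ be the Lebesgue measure of the set of separated tuples $(s_1,\dots,s_N)$ for which such points exist. By Fubini's theorem, $\E\Delta\le e^{-l}$. If a rounded path is high during a fraction $y$ of a window that was not discarded, then $\Delta\ge(y-2Ne^{-\de l})_+^N$. So
\[y\le2Ne^{-\de l}+\Delta^{1/N}\]
for all paths at once, and the right side has expectation $o(1)$. Average over the windows.

It remains to bound the last block. Since $i_k\ge l/3$, the first bound follows from \eqref{max}. If $T=e^{(1-\de)l}$, the paths can visit at most $Ce^{d(l-i)}$ points of the lattice of level $i$. By Lemma \ref{joint} with $N=1$, at each time the probability that one of them has $W_{i,l}\ge M^+(i,l)+\de^2l$ is at most $C_\de e^{-c\de^2l}$.
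\end{proof}

\subsection{One group of levels}

We drop the normalization. Let $g=f_{l',l}$ and
\[U(T)=T^{-1}\E\sup_{b_0\in Q}\big\{H_g(b;[0,T])-S(b)/l\big\}\ge0 .\]

\begin{lemma}\label{group}
For $l\ge l(\kappa,\de)$ and $T\ge e^{(1-\de)l}$,
\[U(T)\le G(l',l)+C\de\kappa^{-1}la(l')+Cla(l/3)+e^{-l/3}.\]
If $T=e^{(1-\de)l}$, the last two terms can be omitted.
\end{lemma}

\begin{proof}
First let $T\le e^{(2d+9)l}$. As $a(l')\le1$, we may normalize $a(l')=1$. Put
\[\Xi^2=\frac1T\int_0^T\sup_{|x|\le e^{\Lambda l}}W_g(s,x)^2ds .\]
By \eqref{max}, $\E\Xi^2\le Cl^2$. There are three kinds of paths.

If $S(b)>Te^{dl}$, then $H_g(b)-S(b)/l<0$, because $W_g\le Ce^{dl/2}$.

If $Te^{\de^3l}<S(b)\le Te^{dl}$, then $H_g(b)-S(b)/l\le T(\Xi-e^{\de^3l}/l)_+$, whose expectation is $o(T)$.

If $S(b)\le Te^{\de^3l}$, Lemma \ref{chain} applies. The exceptional times contribute at most $T\Xi\sqrt w$, whose expectation is $o(Tl)$. At the other times there are at most $1/\de+1$ blocks, each of ratio at most $2+5\de/\kappa$, and $M^+(I)\le M(I)+c_d\de|I|$. By Lemma \ref{A1}, the bounds \eqref{blockup} add up to at most $G(l',l)+C\de l/\kappa$. This proves the lemma for $T\le e^{(2d+9)l}$.

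Now let $T\ge T_0=\lceil e^{(d+4)l}\rceil$ be an integer and $T^2\le t\le T^4$. On $[0,t]$, a path of diameter larger than $t^2$ has $H_g-S/l<0$. Any other path splits into pieces of duration $T$, each starting in one of $Ct^{2d}$ translates of $Q$, and a remainder with energy at most $T\|g\|_1$. By Lemma \ref{conc} and \eqref{cov3},
\[U(t)\le U(T)+C\big(le^lT^{-1/2}\log t\big)^{1/2}+\|g\|_1/T\le U(T)+CT^{-1/10}.\]
Iterating along $T=T_0^{2^k}$ gives $U(t)\le U(T_0)+e^{-l/3}$ for all $t\ge T_0^2$.
\end{proof}

\subsection{Summation over the groups}

\begin{proposition}\label{up}
Let $f$ be regular and $c,\ep>0$. There is $C$ such that $\E\Phi_t\le t[(1+\ep)G(\log t)+C]$ for $t\ge C$.
\end{proposition}

By \eqref{Phi}, this gives the upper bound in Theorem \ref{T1}.

\begin{proof}
Let $n=\log t$. Fix a large integer $m$, put $\kappa=2^{-m-1}$, and take $\de$ much smaller than $\ep\kappa^2$. For $r\in\{1,\dots,m\}$, consider the levels
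\[l_0=n/(1-\de),\qquad l_k=n2^{-r-(k-1)m}\quad(k\ge1),\]
stopped at the first one below a large constant $l_*$. The levels below this last one contribute at most $t\|f_{0,l_*}\|_1\le Ct$.

Give the penalty $S/l_k$ to the group $(l_{k+1},l_k]$. These penalties add up to at most $cS/2$ if $l_*$ is large. Apply Lemma \ref{group} with $T=t$, using its last statement for $k=0$. The main terms add up to at most $G(l_0)\le G(n)/(1-\de)$. The terms $C\de\kappa^{-1}l_ka(l_{k+1})$ add up to at most $C\de\kappa^{-2}G(n)$. The average over $r$ of $\sum_{k\ge1}l_ka(l_k/3)$ is at most
\[\frac1m\sum_{h\ge1}n2^{-h}a(n2^{-h}/3)\le\frac6m\int_0^na(u)du,\]
so some $r$ makes this sum at most $CG(n)/m$.

It remains to treat the levels above $l_0$. By \eqref{osc} on dyadic balls,
\[|W_{l_0,\infty}(s,x)-W_{l_0,\infty}(s,0)|\le\Theta_se^{-l_0}(1+|x|)^{1+\de/2}\quad\text{for all }x,\qquad\|\Theta_s\|_4\le C_\de .\]
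Write $S(b)=ty$. Then $|b_s|\le t\sqrt{2y}$, and $e^{l_0}\ge t^{1+\de}$, so the right side at $x=b_s$ is at most $C\Theta_s(1+y)^{3/4}$. Maximizing over $y$, and using that $W_{l_0,\infty}(s,0)$ is centered, we get
\begin{equation}\label{far}
\E\sup_{b_0=0}\big\{H_{f_{l_0,\infty}}(b)-cS(b)/2\big\}\le C_\de t .\qedhere
\end{equation}
\end{proof}

The same summation over groups of ratio $2$ shows that, for $1\le l\le\log t$ and each fixed $c>0$,
\begin{equation}\label{low}
\E\sup_{b_0=0}\big\{H_{f_{1,l}}(b)-cS(b)\big\}\le Ct\,(G(l)+1).
\end{equation}

\section{The linear and the superlinear regime}\label{limits}

From now on $K$ is fixed, and $n=\log t$.

\subsection{The case $\int a=\infty$}

Since $\Var H_{K_{1,\infty}}(b)\le Ct^2$, Lemma \ref{conc} gives $\E(\Phi_t-\E\Phi_t)_+\le Ct$. By \eqref{Phi} and Proposition \ref{up},
\[\E\big(t^{-1}\log Z_t-\theta G(n)\big)_+=o(G(n)).\]
Together with the lower bound in Theorem \ref{T1}, this proves Theorem \ref{T2}(2).

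\subsection{The case $\int a<\infty$}

For bounded kernels we use superadditivity, as in \cite{DGRS,GHM}. The singularity at the origin is then handled by a convexity argument. Until the last step, $t$ is an integer.

\medskip\noindent\emph{Step 1: bounded Lipschitz regular kernels $f$.} Splitting at level $n/4$ and using \eqref{cov3},
\begin{equation}\label{smallvar}
\sup_b\Var\big(t^{-1}H_f(b)\big)\le Cnt^{-1/4}+C\int_{n/4}^\infty a^2(u)du=o(1/n),
\end{equation}
since $na(n/4)$ is bounded and $a$ is integrable. By Lemma \ref{conc} and the Borel--Cantelli lemma, polynomially many functionals of the kind in that lemma exceed their means by at most $o(t)$, almost surely.

For $x,y\in\Z^d$ let
\[Y_{s,t}(x,y)=\inf_{x'\in x+Q}\log\E\big[e^{\theta H_f(B;[s,t])};\,B_t\in y+Q\,\big|\,B_s=x'\big],\]
where this expectation is over $B$ only. The family $Y_{s,t}(0,0)$ is superadditive. It is integrable by \eqref{crude} and Jensen's inequality, and $\E Y_{0,t}(0,0)\le Ct$ for large $t$ by \eqref{Phi} and Proposition \ref{up}. The time shift of $\eta$ is mixing. By Kingman's theorem, $Y_{0,t}(0,0)/t$ converges a.s.\ to the finite constant $\lambda(f)=\sup_t\E Y_{0,t}(0,0)/t$. Hence $\liminf t^{-1}\log Z_t(f)\ge\lambda(f)$. By reflection and translation invariance,
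\[2\,\E Y_{0,t}(0,y)=\E Y_{0,t}(0,y)+\E Y_{t,2t}(y,0)\le2\lambda(f)t .\]

Let $A=\{\sup_{s\le t}|B_s|\le t^{3/2}\}$. By \eqref{laplace} and \eqref{smallvar}, $\E\E_0[e^{\theta H_f};A^c]\le e^{-ct^2}$, so $A^c$ is negligible. Put $Z^y=\E_0[e^{\theta H_f};A,\,B_t\in y+Q]$. For $x'\in Q$, shift the path by $x'(1-st^{-3/4})_+$. On $A$, the Cameron--Martin density is at least $\exp\{-Ct^{3/4}\}$. The energy changes by at most
\[2\int_0^{t^{3/4}}\sup_{|x|\le2t^{3/2}}|W_f(s,x)|ds,\]
which has mean $o(t)$ by \eqref{crude}. Hence
\[\E\log Z^y\le\E Y_{0,t}(0,y)+o(t)\le\lambda(f)t+o(t),\]
uniformly in the polynomially many $y$ with $Z^y>0$. By concentration, $t^{-1}\log Z_t(f)\to\lambda(f)$ a.s.

For every regular kernel, $t^{-1}\log Z_t(f)$ is uniformly integrable for large $t$. Indeed, it is bounded above through \eqref{Phi} and Lemma \ref{conc}. It is bounded below by $\theta t^{-1}\E_0H_f(B)$, which is an average of identically distributed integrable variables. So the convergence also holds in $L^1$.

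Conditioning on $B_1,B_2,\dots$ and using Jensen's inequality, we get
\[\lambda(f)\ge\E\E_0\log\E_0\big[e^{\theta H_f(B;[0,1])}\,\big|\,B_1\big]>0 .\]
The last inequality is strict because $H_f(B;[0,1])$ is centered and is not constant along Brownian bridges. Otherwise, by continuity in the path, $W_f(s,\cdot)$ would be constant for almost every $s$.

\medskip\noindent\emph{Step 2: the singular core.} Fix $\ep\in(0,1/2)$. Let $\nu_r$ be a smooth radial probability density on the ball of radius $r\le1/2$, obtained by scaling a fixed one. By \eqref{K}, $K*\nu_r\le C_1K$ everywhere. Moreover, $K*\nu_r(x)\le(1+\ep/2)K(x)$ unless $cr\le|x|\le Cr/\ep$. Let $\nu$ be the average of $\lceil2C_1/\ep\rceil$ such densities, with radii so far apart that these annuli are disjoint. Then $f=K*\nu$ is bounded and Lipschitz, and $f\le(1+\ep)K$. Write
\[K=(1-\ep)f+\ep\tilde f,\qquad\tilde f=f+(K-f)/\ep\ge0 .\]
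Take all the radii below $\ep$, and so small that $\int_{|x|\le2}|K-f|\le\ep$. Since $|\nabla^2K|\le CK/|x|^2$ for $|x|>1$, the kernels $f$ and $\tilde f$ are regular with constants independent of $\ep$.

By \eqref{Phi}, Proposition \ref{up}, and concentration with \eqref{smallvar}, $\limsup t^{-1}\log Z_t(\tilde f)\le C$ a.s., with $C$ independent of $\ep$. H\"older's inequality now gives
\[\limsup t^{-1}\log Z_t\le(1-\ep)\lambda(f)+C\ep .\]
For the lower bound, shift the path by $(s\wedge1)J$, where $J$ has density $\nu$. Apply the Cameron--Martin formula, and then Jensen's inequality in $J$. This yields
\[Z_t\ge\E_0\exp\big\{\Theta(B)+\theta H_f(B;[1,t])\big\}\ge c(\omega)e^{Y_{1,t}(0,0)},\]
where $\Theta$ is finite and depends only on the path up to time $1$, and $c(\omega)>0$. So $\liminf t^{-1}\log Z_t\ge\lambda(f)>0$. Letting $\ep\to0$ shows that the limit exists.

\medskip\noindent\emph{Step 3: real $t$.} In the upper bound, $W_K\le C+W_{K_{1,\infty}}$. By \eqref{crude}, the last unit of time contributes $o(t)$ a.s.\ for paths that stay in the ball of radius $t^{3/2}$, and the other paths are negligible by \eqref{laplace} as before. In the lower bound, keep the path in a fixed ball during the last unit of time and use \eqref{crude} for $f$. This proves Theorem \ref{T2}(1). \qed

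\medskip\noindent\textbf{Proof of Corollary \ref{C}.}
For (1), let $t\to\infty$ in Theorem \ref{T1}. This gives $|\lambda(p)-\theta G(\infty)|\le\ep G(\infty)+C$, uniformly for $p$ near $d/2$. By scaling, $(p-d/2)G(\infty)$ is $c_d$ times the stated supremum. Part (2) follows from Theorem \ref{T2} and Lemma \ref{A2}. \qed

\section{Path behavior}\label{path}

We prove Theorem \ref{T3}. The polymer must spend most of its time at points where every dyadic block is nearly maximal. Such points use up all the available entropy. As a result, two of them can separate only at a boundary between blocks.

Let $I_r=(2^{-r-1}n,2^{-r}n]$ and $G=G(n)$, which is of order $na(n)$. Call $z=(s,x)$ \emph{$\ep$-optimal} if $|x|\le t^{1+\ep}$ and
\[W_{I_r}(z)\ge M(I_r)-\ep na(n)\qquad(0\le r\le k+1).\]

\begin{lemma}\label{opt}
For every $\ep>0$, the $\mu_t$-expected fraction of times $s$ at which $(s,B_s)$ is not $\ep$-optimal tends to $0$ in probability. The same holds for the fraction of $s\le t-t^u$ with $|B_{s+t^u}-B_s|>t^{u+\ep}$.
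\end{lemma}

\begin{proof}
Choose $\alpha>0$ small, then $\kappa$, then $\de$. Put $l=n/(1-\de)$, $l'=\kappa l$ and $g=K_{l',l}$. Since $\E_0e^{c_0S}\le e^{Ct}$,
\[\mu_t\{\theta H_K-c_0S\le\log Z_t-(C+1)t\}\le e^{-t}.\]
By Theorem \ref{T2}, with $\P$-probability tending to $1$, the remaining paths satisfy $H_K-c_0S/\theta\ge(1-\alpha)tG$.

Apply \eqref{low} to the levels below $l'$ and \eqref{far} to the levels above $l$, each with a third of the penalty. Both suprema dominate the energy of the zero path, which has $L^1$ norm $O(t)$. Also $G(l')\le C\kappa^{1-\beta}G$. By Markov's inequality, for small $\kappa$ and with probability at least $1-\alpha$, the remaining paths satisfy
\[H_g(B)-S(B)/l\ge(1-2\alpha)tG .\]
By the proof of Lemma \ref{group}, we may assume that $S(B)\le te^{\de^3l}$ for all these paths, and that the exceptional times of Lemma \ref{chain} contribute $o(tG)$. The bound on $S$ gives $|B_s|\le t^{1+\ep}$. It also gives the second assertion, because $\int|B_{s+\tau}-B_s|^2ds\le C\tau^2S(B)$ for $\tau\ge1$.

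At a non-exceptional time, let $I$ run over the blocks given by Lemma \ref{chain}. For small $\de$,
\[W_I(s,B_s)\le M(I)+e_I,\qquad e_I\ge0,\qquad\sum_Ie_I\le\alpha G,\qquad\sum_IM(I)\le(1+\alpha)G .\]
By Markov's inequality in time, $W_g(s,B_s)\ge(1-\sqrt\alpha)G$ outside a fraction $C\sqrt\alpha$ of times. At such a time,
\[\sum_IM(I)\ge(1-2\sqrt\alpha)G,\qquad W_I(s,B_s)\ge M(I)-3\sqrt\alpha\,G\quad\text{for every }I .\]
By Lemma \ref{A2}, for each $r\le k+1$ one of the blocks $I$ has endpoints within $\alpha'n$ of those of $I_r$, where $\alpha'\to0$ as $\alpha\to0$. The difference $W_I-W_{I_r}$ consists of two thin layers, taken from a finite family. By \eqref{max}, it is at most $C_k\sqrt{\alpha'}\,na(n)$ outside a fraction of times with expectation $o(1)$. Let $\alpha\to0$.
\end{proof}

\begin{lemma}\label{twin}
For every $\zeta>0$ and all small $\ep>0$, the following event has probability $o(1)$, uniformly in $s$: there are $\ep$-optimal points $z=(s,x)$ and $z'=(s+t^u,x')$ with
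\[|x-x'|\le t^{u+\ep}\qquad\text{and}\qquad\big|\log|z-z'|_*-2^{-k-1}n\big|>\zeta n .\]
\end{lemma}

\begin{proof}
Normalize $a(2^{-k-2}n)=1$. Then $a$ is bounded below on the levels involved, and Lemma \ref{joint} applies with $a^+=a$. The constants $C,c$ below may depend on $k$, but not on $\ep$. We may assume that $\zeta$ is less than half the distance from $u$ and $u/2$ to the powers of $1/2$.

Let $h$ be the largest multiple of $\ep n$ with $e^h\le|z-z'|_*$. It takes boundedly many values, and we fix it. Since $un/2\le\log|z-z'|_*\le(u+\ep)n$, the level $h$ lies in a block $I_r=(i,j]$ with $r\in\{k,k+1\}$, at distance at least $\zeta n/2$ from both endpoints. As before, \eqref{osc} allows us to round to lattices at the cost of an error $1$.

First, with probability $1-o(1)$, every $\ep$-optimal $z'$ satisfies
\begin{equation}\label{common}
W_{h,j}(z')\le M(h,j)+C_1\ep n .
\end{equation}
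Indeed, the lattice of mesh $e^{h-\ep n}$ has at most $Ce^{d(n-h)+2d\ep n}$ relevant points. Apply Lemma \ref{joint} to the blocks $(h,j],I_{r-1},\dots,I_0$. A given point is $\ep$-optimal and violates \eqref{common} with probability at most $C\exp\{-d(n-h)+C\ep n-cC_1\ep n\}$. Take $C_1$ large.

Since $u^{-\beta}$ is strictly decreasing, the Cauchy--Schwarz inequality is strict in the form
\[M(i,j)\ge M(i,h)+M(h,j)+c_\zeta n .\]
With \eqref{common} and $\ep$-optimality, this gives
\[W_{i,h}(z')\ge M(i,h)+(c_\zeta-C\ep)n .\]
Now round $x$ and $x'$ to the lattice of mesh $e^{i-\ep n}$. The number of possible pairs is at most $C\exp\{d(n-i)+d(h-i)+4d\ep n\}$. Lemma \ref{joint} applies to $(z,I_0),\dots,(z,I_r)$ and $(z',(i,h])$. It bounds the probability for each pair by
\[C\exp\{-d(n-i)-d(h-i)-(c\,c_\zeta-C\ep)n\}.\]
The product tends to $0$ when $\ep$ is small.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
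By Lemmas \ref{opt} and \ref{twin} and Fubini's theorem, for most $s$ the quantity $\max\{t^{u/2},|B_{s+t^u}-B_s|\}$ has exponent within $\zeta$ of $2^{-k-1}$. Since $u/2<2^{-k-1}$, for small $\zeta$ the maximum is the displacement. This is the first assertion.

For the second, $|B_s|\le t^{1+\ep}$ at $\ep$-optimal points. Let $\zeta<1/2$. The ball of radius $t^{1-\zeta}$ contains at most $Ce^{d(1/2-\zeta+\ep)n}$ points of the lattice of mesh $e^{n/2-\ep n}$. By Lemma \ref{joint} for the block $I_0$, each of them is $2\ep$-optimal with probability at most $Ce^{-dn/2+C\ep n}$. So for small $\ep$, at each time this ball contains no $\ep$-optimal point, with probability $1-o(1)$. \qed

\section{Appendix}

\begin{lemma}\label{A1}
We have $M(i,h)+M(h,j)\le M(i,j)$ for $i<h<j$, and $M(i,j)\le(1+\de)M(i,2i)$ for $j\le(2+\de)i$. The function $G(l)/l$ is non-increasing, and \eqref{Gint} holds.
\end{lemma}

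\begin{proof}
The first inequality and the bound $M(I)\ge c_d\int_Ia$ are cases of the Cauchy--Schwarz inequality. The rest follows from the monotonicity of $a$. It gives $v(i,(2+\de)i)\le(1+\de)v(i,2i)$, and $M(yI)\ge yM(I)$ for $0<y<1$. For $j\le2i$ it also gives $M(i,j)\le c_d(j-i)a(i)\le c_d\int_i^ja(u/2)du$.
\end{proof}

For $1/2<\beta\le1$ and an interval $I=(i,yi]$, the ratio
\[R(y)=\frac{\big(|I|\int_Iu^{-2\beta}du\big)^{1/2}}{\int_Iu^{-\beta}du}\]
does not depend on $i$.

\begin{lemma}\label{A2}
Let $a(u)=(1+u)^{-\beta}$. The function $R$ is strictly increasing on $(1,\infty)$, and
\[G(n)\sim\frac{c_dR(2)}{1-\beta}\,n^{1-\beta}\quad(\beta<1),\qquad G(n)\sim c_dR(2)\log n\quad(\beta=1).\]
Let $\beta<1$. Suppose that disjoint intervals in $(0,(1+o(1))n]$, with ratios at most $2+o(1)$, have $\sum M\ge(1-o(1))G(n)$. Then for each fixed $r$, one of them has endpoints within $o(n)$ of $2^{-r-1}n$ and $2^{-r}n$.
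\end{lemma}

\begin{proof}
With $\varsigma(x)=\sinh x/x$, we have
\[R(e^{2h})^2=\frac{\varsigma(h)\,\varsigma((1-2\beta)h)}{\varsigma((1-\beta)h)^2}.\]
The logarithmic derivative in $h$ is
\[h^{-1}\big[\phi(h)+\phi((1-2\beta)h)-2\phi((1-\beta)h)\big],\qquad\phi(x)=x\coth x .\]
It is positive, because $\phi''(x)=2(\phi(x)-1)/\sinh^2x>0$. For intervals $I$ with ratios $y_I$,
\[\sum_IM(I)\le c_d\sum_IR(y_I)\int_Iu^{-\beta}du,\]
with asymptotic equality for the dyadic intervals. This gives the asymptotics of $G$. (For $\beta=1$, the intervals meeting $(0,1]$ contribute $O(1)$.)

Near equality forces two things, for each $\zeta>0$. The intervals of ratio less than $2-\zeta$ have total length $o(n)$, and the part of $(0,n]$ that is not covered has length $o(n)$. The last assertion follows by induction on $r$, starting from the top.
\end{proof}

Evaluating $R(2)$ on $I=(1/2,1]$ gives the constants in Corollary \ref{C}(2).

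\end{document}
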